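\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Reg}{\mathcal{A}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Hbar}{\overline{H}{}}
\newcommand{\Bbar}{\overline{B}{}}
\newcommand{\Cl}{\mathrm{Cl}}

\title[$L^{q,p}$-cohomology of Heintze groups and hyperbolic spaces]
{The $L^{q,p}$-cohomology of Heintze groups of abelian type and of the classical hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
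We determine all degrees $k$ and all exponents $p,q\in(1,\infty)$ for which every closed $k$-form in $L^p$ has a primitive in $L^q$, on each Heintze group $\R^{n-1}\rtimes_A\R$ and on the real, complex and quaternionic hyperbolic spaces. All borderline exponents are included, and $A$ need not be diagonalizable. For the groups $\R^{n-1}\rtimes_A\R$ we also decide when the reduced part and when the torsion of the $L^{q,p}$-cohomology vanish. The primitives are built from a continuous wavelet decomposition along the dilation group. In the quaternionic case the decomposition is generated by a Dirac operator on horizontal forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete oriented Riemannian manifold of dimension $n$, and let $p,q\in(1,\infty)$. Denote by $Z^k_p$ the space of closed $k$-forms in $L^p$, and by $B^k_{q,p}=Z^k_p\cap d(L^q)$ the subspace of those that have a primitive in $L^q$. The \emph{$L^{q,p}$-cohomology} of $M$, its \emph{reduced part} and its \emph{torsion} are
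\[
 H^k_{q,p}=Z^k_p/B^k_{q,p},\qquad
 \Hbar^k_{q,p}=Z^k_p/\Bbar^k_{q,p},\qquad
 T^k_{q,p}=\Bbar^k_{q,p}/B^k_{q,p},
\]
where the closure is taken in $L^p$. These spaces are the obstructions to Sobolev inequalities for differential forms; see Gol'dshtein and Troyanov \cite{GT06}. By the open mapping theorem, $H^k_{q,p}=0$ means that each $\omega\in Z^k_p$ has a primitive $\alpha$ with $\|\alpha\|_q\le C\|\omega\|_p$, and $T^k_{q,p}=0$ means that this holds for each $\omega\in B^k_{q,p}$. On a noncompact Lie group, such an inequality requires
\begin{equation}\label{eq:range}
 0\le \frac1p-\frac1q\le\frac1n .
\end{equation}

A \emph{Heintze group} is a semidirect product $G=N\rtimes_A\R$, where $N$ is a simply connected nilpotent Lie group and $A$ is a derivation of its Lie algebra whose eigenvalues have real parts
\[
 0<\lambda_1\le\dots\le\lambda_{n-1}.
\]
It is of \emph{abelian type} if $N=\R^{n-1}$. We put $Q=\lambda_1+\dots+\lambda_{n-1}$. Every homogeneous manifold of negative curvature is a Heintze group with a left-invariant metric \cite{Heintze}, and the spaces above do not depend on the choice of this metric.

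For $p=q$, the cohomology of such manifolds has been studied by Gol'dshtein, Kuz'minov and Shvedov \cite{GKS90}, Pansu \cite{Pansu99,Pansu08}, and Bourdon and R\'emy \cite{BR}. For $p\ne q$ there are sufficient conditions for nonvanishing under curvature pinching \cite{GT09}, and partial results for warped cylinders \cite{Kopylov}. As far as we know, the exact range of exponents has not been determined even for real hyperbolic space. This paper determines it for all groups of abelian type and for the three infinite families of rank one symmetric spaces.

\subsection{Groups of abelian type}

Let $\JJ_k$ be the family of $k$-element sets $J\subset\{1,\dots,n-1\}$ that contain the index $1$. For $J\in\JJ_k$, put
\[
 w_J=\sum_{j\in J}\lambda_j,\qquad v_J=w_J-\lambda_1,\qquad u_J=w_J-\lambda_{\max J},
\]
so that $u_J\le v_J<w_J$.

\begin{theorem}\label{thm:abelian}
Let $G=\R^{n-1}\rtimes_A\R$ be a Heintze group, $1\le k\le n-1$ and $p,q\in(1,\infty)$.
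\begin{enumerate}[(i)]
\item $\Hbar^k_{q,p}\ne0$ if and only if some $J\in\JJ_k$ satisfies
\[
 v_J<Q/p<w_J\quad\text{and}\quad v_J\le Q/q .
\]
\item If \eqref{eq:range} fails, then $T^k_{q,p}\neq0$. If \eqref{eq:range} holds, then $T^k_{q,p}\ne0$ if and only if some $J\in\JJ_k$ satisfies
\[
 \big(u_J\le Q/q<v_J\ \text{ and }\ Q/p<w_J\big)\qquad\text{or}\qquad Q/p=Q/q=v_J .
\]
\end{enumerate}
In particular, $H^k_{q,p}=0$ if and only if \eqref{eq:range} holds and $[Q/q,Q/p]$ is contained in none of the intervals $[u_J,w_J)$, $J\in\JJ_k$.
\end{theorem}

In top degree, $H^n_{q,p}=0$ for every Heintze group under \eqref{eq:range}, by Lemmas~\ref{lem:smoothing} and~\ref{lem:flow}. Taking for $A$ the identity gives the following.

\begin{corollary}\label{cor:real}
On real hyperbolic $n$-space, and for $1\le k\le n$, every closed $k$-form in $L^p$ has a primitive in $L^q$ if and only if \eqref{eq:range} holds and
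\[
 \frac1p\ge\frac{k}{n-1}\qquad\text{or}\qquad\frac1q<\frac{k-1}{n-1}.
\]
Within the range \eqref{eq:range}, the torsion is nonzero exactly when $1/p=1/q=(k-1)/(n-1)$.
\end{corollary}

In constant curvature, the theorem of \cite{GT09} gives nonvanishing for $1/p<k/(n-1)$ and $1/q>(k-1)/(n-1)$. Corollary~\ref{cor:real} supplies the converse and decides both boundary lines. For general $A$, Pansu \cite{Pansu08} found intervals of exponents on which $T^k_{p,p}\neq0$, and used them to compute optimal pinching constants.

The answer for $p\ne q$ is not obtained by filling in the diagonal. For instance, let $A=\operatorname{diag}(1,1,2,2)$. Then $H^3_{r,r}\ne0$ for all $r\in(6/5,3]$, whereas $H^3_{q,3/2}=0$ for $2<q\le15/7$.

The proof of Theorem~\ref{thm:abelian} uses Pansu's method \cite{Pansu99,Pansu08} of splitting forms by weight and integrating along vertical geodesics. What is left after this integration is a continuous wavelet transform of a form on the boundary, and we remove it by a separate homotopy at each scale. The special role of the index $1$ comes from the injectivity of $\partial_1$ on $L^p(\R^{n-1})$.

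\subsection{Complex and quaternionic hyperbolic spaces}

Let $m\ge2$. Complex hyperbolic $m$-space has $n=Q=2m$, and quaternionic hyperbolic $m$-space has $n=4m$ and $Q=4m+2$. For $1\le k\le n/2$, define a family of intervals by
\[
 \II_k=\begin{cases}
 \{[k-1,k)\}, & k<m,\\
 \{[m-1,m+1)\}, & k=m,\\
 \{[k-1,k),\ [k,k+1)\}, & m<k\le 2m-2,\\
 \{[2m-1,2m)\}, & k=2m-1,\\
 \{[2m,2m+2)\}, & k=2m.
 \end{cases}
\]
Only the first two lines occur in the complex case. For $n/2<k<n$, let $\II_k$ consist of the intervals $[Q-w,Q-v)$ with $[v,w)\in\II_{n-k}$.

\begin{theorem}\label{thm:symmetric}
Let $M$ be complex or quaternionic hyperbolic $m$-space, $1\le k\le n-1$ and $p,q\in(1,\infty)$. Then $H^k_{q,p}\neq0$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item condition \eqref{eq:range} fails;
\item $Q/q$ and $Q/p$ belong to one and the same interval of $\II_k$;
\item $M$ is quaternionic, $k=2m-1$ and $Q/p=Q/q=2m-2$.
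\end{enumerate}
\end{theorem}

The complex case stays close to the known diagonal theory \cite{Pansu99,BR}, because the Lie algebra cohomology of $N$ has a single weight in each degree. In the quaternionic case two weights occur in many degrees. Mixed weights are also the reason for the gap between the vanishing and nonvanishing results of Pansu and Rumin \cite{PR} on Carnot groups. Here we deal with them by showing that the horizontal part of Rumin's complex \cite{Rumin} is a Clifford module, whose Dirac operator has a kernel in one degree only.

The Cayley hyperbolic plane and the exponents $1$ and $\infty$ are not treated in this paper.

\subsection{General notation}

Forms have complex coefficients, and $d$ is taken in the sense of distributions. We write $p'$ for the conjugate exponent, and throughout
\[
 \sigma=Q/p,\qquad \tau=Q/q .
\]
The notation $f\lesssim g$ means $f\le Cg$ with a constant that may depend on the group, the exponents and the number of derivatives involved. A prime on a family of forms denotes $\partial_t$. We fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.

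\section{Heintze groups and regular forms}

The tools in this section apply to every Heintze group.

\subsection{Weights}

Fix a left-invariant metric $g_0$ on $N$ and let $g_t=(e^{tA})^*g_0$. We realize $G$ as $N\times\R$ with the left-invariant metric $dt^2+g_t$ and the volume $e^{Qt}\,dx\,dt$. A form on $G$ is written $\omega=a+dt\wedge b$, where $a(t)$ and $b(t)$ are forms on $N$. We call $b$ the \emph{$dt$-component}. With $d_N$ the differential of $N$,
\[
 d\omega=d_Na+dt\wedge(a'-d_Nb).
\]

Forms on $N$ are viewed as functions with values in $\Lambda=\Lambda\nn^*$. Let $\Lambda_w$ be the sum of the generalized eigenspaces of $A^*$ in $\Lambda$ whose eigenvalues have real part $w$. Its elements have \emph{weight} $w$. We write $P_{\le s}$, $P_{<s}$, $P_{\ge s}$ for the corresponding projections, and $F^{>s}$, $F^{\ge s}$ for the spaces of forms all of whose components have weight $>s$, respectively $\ge s$. The algebraic part $d_0$ of $d_N$ commutes with $A^*$, and $d_N-d_0$ raises weights by at least $\lambda_1$.

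Let $\|u\|_{p,t,\nu}$ be the norm of $W^{\nu,p}(N,g_t)$, defined by left-invariant derivatives, and let $\|u\|_{p,t}=\|u\|_{p,t,0}=e^{\sigma t}\|e^{-tA^*}u\|_{L^p(N)}$. If $u$ has weight $w$, then the Jordan form of $A^*$ gives
\begin{equation}\label{eq:growth}
 \|u\|_{p,t}\lesssim(1+|t-s|)^{C}e^{(\sigma-w)(t-s)}\|u\|_{p,s},\qquad s,t\in\R,
\end{equation}
with $C=0$ if $A$ is diagonalizable. For $t\ge s$ the same estimate holds for the Sobolev norms, since $e^{-(t-s)A}$ is then bounded.

For a Schwartz $(k-1)$-form $\beta$ on $N$, put $\omega_\beta=d(\chi\beta)=\chi\,d_N\beta+\chi'\,dt\wedge\beta$. By \eqref{eq:growth},
\begin{equation}\label{eq:omegabeta}
 \|\omega_\beta\|_p\lesssim\|\beta\|_{L^p(N)}+\|d_N\beta\|_{L^p(N)}\qquad\text{if } d_N\beta\in F^{>\sigma}.
\end{equation}

\subsection{Regularization and duality}

Let $\Reg_p$ be the space of measurable families $u(t)$ of forms on $N$ for which $t\mapsto\|u(t)\|_{p,t,\nu}$ lies in $L^p(\R)\cap L^\infty(\R)$ for every $\nu$. A form $a+dt\wedge b$ is \emph{$p$-regular} if $a,b\in\Reg_p$. All the manifolds $(N,g_t)$ are isometric. The Sobolev embedding therefore shows that $p$-regular forms are bounded, and that $\Reg_p\subset\Reg_q$ for $q\ge p$.

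The next lemma is the usual de Rham regularization.

\begin{lemma}\label{lem:smoothing}
There are operators $S$ and $K$ with $Sd=dS$ and $1-S=dK+Kd$ such that $S$ maps $L^p$ continuously into the $p$-regular forms, and $K:L^p\to L^q$ is bounded under \eqref{eq:range}.
\end{lemma}

\begin{proof}
Let $\phi$ be a test function of integral one, supported near $0$ in the Lie algebra of $G$. With $\rho_g$ denoting right translation, put
\[
 S\omega=\int\rho_{\exp X}^*\omega\;\phi(X)\,dX,\qquad
 K\omega=-\int\!\!\int_0^1\rho^*_{\exp sX}\,\iota_X\omega\,ds\;\phi(X)\,dX .
\]
The two identities follow from Cartan's formula. The operator $S$ is a convolution with a smooth compactly supported kernel, so all left-invariant derivatives of $S\omega$ lie in $L^p$. The Sobolev embedding in the variable $t$ gives $p$-regularity. The kernel of $K$ has compact support and is $O(|X|^{1-n})$. The Hardy--Littlewood--Sobolev inequality gives the required bound on unit balls, and these bounds can be summed because $p\le q$.
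\end{proof}

Assume \eqref{eq:range}. Then $\omega-S\omega\in B^k_{q,p}$ for $\omega\in Z^k_p$, so vanishing only has to be checked on $p$-regular forms. Applying $S$ once more to a primitive, we also obtain
\begin{equation}\label{eq:monotone}
 H^k_{q_1,p_1}=0\ \text{ and }\ p\le p_1\le q_1\le q\quad\Longrightarrow\quad H^k_{q,p}=0 .
\end{equation}

The following facts hold on every complete oriented manifold.

\begin{lemma}[\cite{GKS86,Pansu08}]\label{lem:duality}
Let $1<r<\infty$. Differentials of test forms are dense in $B^k_{r,r}$. A form $\omega\in Z^k_r$ lies in $\Bbar^k_{r,r}$ if and only if $\int\omega\wedge\psi=0$ for all $\psi\in Z^{n-k}_{r'}$. Moreover,
\[
 \Hbar^k_{r,r}=0\iff\Hbar^{n-k}_{r',r'}=0,\qquad T^k_{r,r}=0\iff T^{n-k+1}_{r',r'}=0 .
\]
\end{lemma}

\begin{lemma}\label{lem:outside}
Let $1\le k\le n$. If \eqref{eq:range} fails, then $T^k_{q,p}\neq0$. If $q<p$, then $\Hbar^k_{q,p}=\Hbar^k_{p,p}$.
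\end{lemma}

\begin{proof}
Suppose that $T^k_{q,p}=0$. The open mapping theorem and Stokes' formula give
\begin{equation}\label{eq:bilinear}
 \Big|\int_G d\eta\wedge\zeta\Big|\lesssim\|d\eta\|_p\,\|d\zeta\|_{q'}
\end{equation}
for test forms $\eta,\zeta$ of degrees $k-1$ and $n-k$. Take a pair supported in a chart, with nonzero left side. Shrinking it by a factor $\varepsilon$ gives $1\lesssim\varepsilon^{n/p-n/q-1}$. Adding $L$ disjoint left translates gives $L\lesssim L^{1/p+1/q'}$. Hence \eqref{eq:range} holds.

If $q<p$ and $\omega=d\alpha\in L^p$ with $\alpha\in L^q$, then $\omega=d(S\alpha+K\omega)\in B^k_{p,p}$. Thus $B^k_{q,p}\subset B^k_{p,p}$, and the closures agree by Lemma~\ref{lem:duality}.
\end{proof}

\subsection{Integration along vertical lines}

Part (i) of the next lemma is Pansu's argument \cite{Pansu08}. Part (ii) treats the critical weight and allows Jordan blocks.

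\begin{lemma}\label{lem:flow}
Let $\omega=a+dt\wedge b$ be a closed $p$-regular form of degree $k\ge1$.
\begin{enumerate}[(i)]
\item If $b\in F^{>\sigma}$, then $\omega\in B^k_{p,p}$.
\item If $b\in F^{\ge\sigma}$ and its component of weight $\sigma$ takes values in $\ker d_0$, then $\omega\in\Bbar^k_{p,p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e^{-tA^*}a(t)$ is bounded, $a(t)\to0$ uniformly as $t\to-\infty$. As $a'=d_Nb$, it follows that
\[
 \omega=I(b):=\int_{-\infty}^t d_Nb(s)\,ds+dt\wedge b .
\]
In case (i), $\int_{-\infty}^tb(s)\,ds$ is a primitive. It lies in $L^p$ by \eqref{eq:growth} and Young's inequality.

In case (ii) we may thus assume that $b$ takes values in $W=\Lambda^{k-1}_\sigma\cap\ker d_0$. Every such $b$ has $d_Nb\in F^{>\sigma}$, so $\|I(b)\|_p\lesssim\|b\|_p+\|d_Nb\|_p$. By density it suffices to treat $b=f(x)h(t)$ with $f\in C_c^\infty(N)$ and $h\in C^\infty_c(\R;W)$. Consider the seminorm
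\[
 |y|_*=\inf\Big\{\big\|e^{t(\sigma-A^*)}\tilde h(t)\big\|_{L^p(dt)}:\ \tilde h\in C_c^\infty((0,\infty);W),\ \int\tilde h=y\Big\}
\]
on $W$. If a linear functional $\xi$ is dominated by it, then $t\mapsto \xi\circ e^{-t(\sigma-A^*)}$ lies in $L^{p'}(0,\infty)$. The spectrum of $\sigma-A^*$ on $W$ is purely imaginary, so nonzero orbits are bounded away from zero. Hence $\xi=0$, and $|\cdot|_*$ vanishes identically.

We can therefore choose $\tilde h$ with $\int\tilde h=\int h$ and with $\|I(f\tilde h)\|_p$ as small as we like. Finally, $I(f(h-\tilde h))$ is the differential of a test form.
\end{proof}

\subsection{A Calder\'on formula}

Let $p\le q$, and let $W\subset\Lambda$ be an $A^*$-invariant subspace whose weights are all less than $\sigma$. A \emph{Schwartz family} $(T_t)$ is obtained from a left-invariant convolution operator $T_0$ on $N$, with an $\operatorname{End}(W)$-valued Schwartz kernel, by transport along the isometries $e^{tA}:(N,g_t)\to(N,g_0)$. The derivative $(\partial_tT_t)$ is again a Schwartz family. A family of operators \emph{has cancellation} if for each $\nu$ there are $\nu'$ and $\varepsilon>0$ with
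\begin{equation}\label{eq:cancel}
 \|T_tu\|_{q,t,\nu}\lesssim e^{-\varepsilon(t-s)}\|u\|_{q,s,\nu'},\qquad t\ge s .
\end{equation}

\begin{lemma}\label{lem:calderon}
Let $b\in\Reg_p$ take values in $W$.
\begin{enumerate}[(i)]
\item If $(T_t)$ is a Schwartz family with cancellation, then $t\mapsto\int_\R T_tb(s)\,ds$ belongs to $\Reg_q$.
\item If $(\Phi_t)$ is a Schwartz family such that $1-\Phi_t$ and $\Psi_t=\partial_t\Phi_t$ have cancellation, then there is $\alpha\in\Reg_q$ with
\[
 b(t)=\alpha'(t)+\int_\R\Psi_tb(s)\,ds .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a Schwartz family and $s\ge t$, Young's inequality on $N$ and \eqref{eq:growth} give
\[
 \|T_tb(s)\|_{q,t,\nu}\lesssim\|b(s)\|_{p,t}\lesssim e^{-\varepsilon(s-t)}\|b(s)\|_{p,s}.
\]
Together with \eqref{eq:cancel} and Young's inequality on $\R$, this proves (i). The same estimates show that
\[
 \alpha(t)=\int_{-\infty}^t(1-\Phi_t)b(s)\,ds-\int_t^\infty\Phi_tb(s)\,ds
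\]
belongs to $\Reg_q$, and they justify differentiation in $t$. This gives (ii).
\end{proof}

\section{Groups of abelian type}

This section proves Theorem~\ref{thm:abelian}. Here $N=\R^{n-1}$ and $d_0=0$. We choose linear coordinates in which $e_j=dx_j$ has weight $\lambda_j$. For any index set $I$, the basis form $e_I$ has weight $w_I=\sum_{j\in I}\lambda_j$, and $a_I$ denotes the $e_I$-component of a form $a$.

\subsection{Boundary values}

\begin{lemma}\label{lem:decay}
Let $\alpha=\alpha_1+dt\wedge\alpha_0\in L^q$ and $s\le\tau$. Suppose that the $dt$-component $b$ of $d\alpha$ satisfies $\int_0^\infty e^{\varepsilon t}\|P_{\le s}b(t)\|_{L^p(N)}\,dt<\infty$ for some $\varepsilon>0$. Then $P_{\le s}\alpha_1(t)\to0$ in $\mathcal S'(N)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For a Schwartz function $f$, let $y(t)=\int fP_{\le s}\alpha_1(t)\,dx$. We have $\alpha_1'=b+d_N\alpha_0$, and $P_{\le s}d_N\alpha_0$ involves only components of $\alpha_0$ of weight less than $\tau$. By \eqref{eq:growth} and H\"older's inequality, $e^{\varepsilon t}|y'(t)|$ is integrable on $(0,\infty)$ after decreasing $\varepsilon$. Hence $y(t)=y_\infty+O(e^{-\varepsilon t})$.

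On the other hand, $e^{t(\tau-A^*)}y(t)$ lies in $L^q(0,\infty)$. So the components of $y_\infty$ of weight less than $\tau$ vanish. On $\Lambda_\tau$ the group $e^{t(\tau-A^*)}$ grows at most polynomially, and therefore $e^{t(\tau-A^*)}y_\infty\in L^q(0,\infty)$. Nonzero orbits of this group are bounded away from zero, so $y_\infty=0$.
\end{proof}

Call $s\in\R$ \emph{admissible} if all weights $w\le s$ of $\Lambda^{k-1}$ satisfy $w<\sigma$.

\begin{lemma}\label{lem:bv}
Let $p,q\in(1,\infty)$.
\begin{enumerate}[(i)]
\item If $s$ is admissible, then
\[
 \operatorname{bv}_s(a+dt\wedge b)=\lim_{t\to\infty}P_{\le s+\lambda_1}a(t)
\]
defines a continuous map $Z^k_p\to\mathcal S'(N)$. If also $s\le\tau$, it vanishes on $B^k_{q,p}$.
\item If $\beta$ is a test form and $\omega_\beta=d\alpha$ with $\alpha\in L^q$, then $d_N\beta=d_N\eta$ for some $\eta\in F^{>\tau}$ with $\|\eta\|_{W^{-1,q}(N)}\lesssim\|\alpha\|_q$.
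\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $P_{\le s+\lambda_1}a'=P_{\le s+\lambda_1}d_NP_{\le s}b$, and admissibility gives
\[
 \int_0^\infty e^{\varepsilon t}\|P_{\le s}b(t)\|_{L^p(N)}\,dt\lesssim\|b\|_p .
\]
This proves that the limit exists and depends continuously on the form. If the form equals $d\alpha$ with $\alpha\in L^q$, then $P_{\le s+\lambda_1}a=P_{\le s+\lambda_1}d_NP_{\le s}\alpha_1$, which tends to zero by Lemma~\ref{lem:decay}.

(ii) Choose $t_0\in(1,2)$ with $d_N\alpha_1(t_0)=d_N\beta$ and $\|\alpha_1(t_0)\|_{L^q(N)}\lesssim\|\alpha\|_q$. Put
\[
 \eta=\alpha_1(t_0)+d_N\int_{t_0}^\infty P_{<\tau}\alpha_0(t)\,dt .
\]
The norm bound follows from \eqref{eq:growth}. Since $\alpha_1'=d_N\alpha_0$ for $t>1$, Lemma~\ref{lem:decay} gives $P_{\le\tau}\eta=\lim_{t\to\infty}P_{\le\tau}\alpha_1(t)=0$.
\end{proof}

\subsection{The wavelet transform of a closed form}

Let $\phi\in C_c^\infty(\R^{n-1})$ equal $1$ near the origin, and let $\Phi_t$ be the Fourier multiplier with symbol $\phi(e^{-tA^*}\xi)$. Then $\Psi_t=\partial_t\Phi_t$ has symbol $\psi(e^{-tA^*}\xi)$ for some $\psi\in C_c^\infty(\R^{n-1}\setminus\{0\})$. Up to normalization, $u\mapsto(\Psi_tu)_t$ is a continuous wavelet transform on $G$. Decay estimates across scales for such transforms, with general $A$, are developed in \cite[Section~4]{KVV}. The variant we need is proved below.

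\begin{proposition}\label{prop:wavelet}
Let $\omega=a+dt\wedge b$ be a closed $p$-regular $k$-form, and put
\[
 U(t)=\int_\R\Psi_tP_{<\sigma}b(s)\,ds .
\]
\begin{enumerate}[(i)]
\item We have $U\in\Reg_p$. For every family $\gamma\in\Reg_p$ of $(k-2)$-forms, $\omega$ differs by the differential of a $p$-regular form from a closed $p$-regular form with $dt$-component
\begin{equation}\label{eq:newb}
 U-d_N\gamma+P_{\ge\sigma}b .
\end{equation}
\item We have $d_NU\in F^{>\sigma}$. If $s$ is admissible and $\operatorname{bv}_s\omega=0$, then $d_NU\in F^{>s+\lambda_1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For large $L$, the functions $(1-\phi)/|\xi|^{2L}$ and $\psi/|\xi|^{2L}$ are Fourier transforms of integrable functions. Let $\Delta_t$ be the Laplacian of $g_t$. Since $\|e^{-(t-s)A}\|\lesssim e^{-\lambda_1(t-s)/2}$ for $t\ge s$, we obtain
\[
 \|(1-\Phi_t)u\|_{p,t,\nu}+\|\Psi_tu\|_{p,t,\nu}\lesssim\|\Delta_t^Lu\|_{p,t,\nu}
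 \lesssim e^{(\sigma+1-L\lambda_1)(t-s)}\|u\|_{p,s,\nu+2L}.
\]
So Lemma~\ref{lem:calderon} applies with $q=p$. It gives $P_{<\sigma}b=\alpha'+U$ with $\alpha,U\in\Reg_p$. The required form is $\omega-d(\alpha-dt\wedge\gamma)$.

(ii) Let $P$ be $P_{\le\sigma}$ or $P_{\le s+\lambda_1}$. Then $Pd_NP_{<\sigma}b=Pd_Nb=Pa'$. As $a$ tends uniformly to zero at $-\infty$, we get $Pd_NU(t)=\lim_{T\to\infty}\Psi_tPa(T)$. For the second projection, this limit is $\Psi_t\operatorname{bv}_s\omega$. For the first it is zero, by Lemma~\ref{lem:decay} with $\alpha=\omega$ and $q=p$.
\end{proof}

\subsection{Reduced cohomology}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}(i)]
Suppose that $v_J<\sigma<w_J$ and $v_J\le\tau$. Let $\beta=fe_{J\setminus\{1\}}$ with $0\ne f\in C_c^\infty(N)$. Then $d_N\beta\in F^{\ge w_J}$, so $\omega_\beta\in Z^k_p$ by \eqref{eq:omegabeta}. The $e_J$-component of $\operatorname{bv}_{v_J}\omega_\beta$ is $\partial_1f\ne0$. Lemma~\ref{lem:bv}(i) shows that $\omega_\beta\notin\Bbar^k_{q,p}$.

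Conversely, suppose that no such $J$ exists. By Lemma~\ref{lem:outside} we may assume $p\le q$. By Lemmas~\ref{lem:smoothing} and~\ref{lem:duality} it suffices to show that each closed $p$-regular form $\omega$ lies in $\Bbar^k_{q,p}$.

Let $\phi_1\in C_c^\infty(\R)$ equal $1$ near $0$. The multipliers $\phi(\xi/j)(1-\phi_1(j\xi_1))$ have uniformly bounded kernels in $L^1$, commute with $d$, and converge strongly to the identity on $L^p(N)$ as $j\to\infty$. By dominated convergence we may therefore assume that the spectrum of $\omega$ in $x$ lies in a compact subset of $\{\xi_1\ne0\}$.

Now $U(t)$ vanishes for large $|t|$, and $\gamma=\partial_1^{-1}\iota_{\partial_1}U$ belongs to $\Reg_p$. Cartan's formula gives
\[
 U-d_N\gamma=\partial_1^{-1}\iota_{\partial_1}d_NU .
\]
By Proposition~\ref{prop:wavelet}(ii), the components of this form have weights $v_J$ with $J\in\JJ_k$ and $w_J>\sigma$. By hypothesis, each such $v_J$ satisfies $v_J\ge\sigma$ or $v_J>\tau$. If $p<q$, then \eqref{eq:newb} lies in $F^{>\tau}$, and Lemma~\ref{lem:flow}(i) with exponent $q$ gives $\omega\in B^k_{q,p}$. If $p=q$, then \eqref{eq:newb} lies in $F^{\ge\sigma}$, and Lemma~\ref{lem:flow}(ii) applies.
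\end{proof}

\subsection{Torsion}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}(ii)]
By Lemma~\ref{lem:outside} we may assume \eqref{eq:range}. The first two steps produce torsion, and the third shows that there is none in the other cases.

\medskip\noindent\textbf{Step 1.}
Suppose that $\sigma=\tau=v_J$, and let $\beta=fe_{J\setminus\{1\}}$ as above. Then $\omega_\beta\in\Bbar^k_{p,p}$ by Lemma~\ref{lem:flow}(ii). If $\omega_\beta$ were in $B^k_{p,p}$, then Lemma~\ref{lem:bv}(ii) would give $d_N\beta\in F^{>w_J}$. But $(d_N\beta)_J=\partial_1f\neq0$.

\medskip\noindent\textbf{Step 2.}
Suppose that $u_J\le\tau<v_J$ and $\sigma<w_J$. Let $l=\max J$ and $I=J\setminus\{1\}$. Since $u_J<v_J$, we have $l\in I$. For a real test function $f\ne0$ and $0<\varepsilon<1$, put $f_\varepsilon(x)=e^{ix_l}f(\varepsilon x)$ and
\[
 \gamma=-if_\varepsilon\,\iota_{\partial_l}e_I,\qquad \beta=f_\varepsilon e_I-d_N\gamma .
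\]
The term of $d_N\gamma$ in which $e^{ix_l}$ is differentiated equals $f_\varepsilon e_I$. Thus $\|\beta\|_{L^p}\lesssim\varepsilon^{1-(n-1)/p}$, and
\[
 d_N\beta=\varepsilon e^{ix_l}(d_Nf)(\varepsilon x)\wedge e_I\in F^{\ge w_J}.
\]
By \eqref{eq:omegabeta}, $\|\omega_\beta\|_p\lesssim\varepsilon^{1-(n-1)/p}$. Moreover, $\omega_\beta=d(\chi f_\varepsilon e_I+\chi'\,dt\wedge\gamma)$ lies in $B^k_{q,p}$, because $w_I>\tau$.

Assume that $B^k_{q,p}$ is closed. The open mapping theorem and Lemma~\ref{lem:bv}(ii) give $\eta\in F^{>\tau}$ with $d_N\eta=d_N\beta$ and $\|\eta\|_{W^{-1,q}}\lesssim\varepsilon^{1-(n-1)/p}$. Since $u_J\le\tau$, we have $\eta_{J\setminus\{l\}}=0$. Comparing $e_J$-components yields
\[
 \varepsilon e^{ix_l}(\partial_1f)(\varepsilon x)=\sum_{j\in J\setminus\{l\}}\pm\,\partial_j\eta_{J\setminus\{j\}} .
\]
Test this against $g_\varepsilon=e^{-ix_l}(\partial_1f)(\varepsilon x)$. For $j\ne l$ we have $\|\partial_jg_\varepsilon\|_{W^{1,q'}}\lesssim\varepsilon^{1-(n-1)/q'}$. Hence
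\[
 \varepsilon^{1-(n-1)}\lesssim\varepsilon^{2-(n-1)/p-(n-1)/q'},\qquad\text{that is,}\qquad 1\lesssim\varepsilon^{1-(n-1)(1/p-1/q)}.
\]
The last exponent is positive by \eqref{eq:range}, which is a contradiction for small $\varepsilon$.

\medskip\noindent\textbf{Step 3.}
Suppose that no $J\in\JJ_k$ satisfies either condition of the theorem.

We first check that $\tau$ is admissible. Otherwise $\sigma=\tau=w_I$ for some $I$ with $|I|=k-1$. Add to $I$ the index $1$ if it is missing, and any other index if it is not. This gives $J\in\JJ_k$ with $u_J\le w_I\le v_J$, and one of the two conditions holds for $J$.

By Lemma~\ref{lem:bv}(i), it now suffices to prove that $\ker\operatorname{bv}_\tau\subset B^k_{q,p}$. Let $\operatorname{bv}_\tau\omega=0$. Replacing $\omega$ by $S\om ega$, we may assume that $\omega$ is $p$-regular. Put $c=d_NU$ and $s_0=\max\{\sigma,\tau+\lambda_1\}$. By Proposition~\ref{prop:wavelet}(ii), $c\in F^{>s_0}$. We claim that
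\begin{equation}\label{eq:contraction}
 \iota_Xc\in F^{>\tau}\qquad\text{for every constant vector field }X\text{ on }N .
\end{equation}

Let $c_I\ne0$, and let $J=(I\setminus\{\min I\})\cup\{1\}\in\JJ_k$. We show that $w_J>s_0$. This is clear if $1\in I$. If $1\notin I$, then the $e_{I\cup\{1\}}$-component of the equation $d_Nc=0$ reads
\[
 \partial_1c_I=\sum_{j\in I}\pm\,\partial_jc_{(I\setminus\{j\})\cup\{1\}} .
\]
All components on the right have weight at most $w_J$. If $w_J\le s_0$, they vanish, and then $c_I=0$ because $c_I(t)\in L^p(N)$. So $w_J>s_0$, which means that $\sigma<w_J$ and $\tau<v_J$. The hypothesis now forces $u_J>\tau$. Since $w_I-\lambda_j\ge u_J$ for all $j\in I$, this proves \eqref{eq:contraction}.

Choose $\tilde\psi\in C_c^\infty(\R^{n-1}\setminus\{0\})$ equal to $1$ near $\operatorname{supp}\psi$. Let $K_t$ be the Fourier multiplier with symbol
\[
 -i\,\tilde\psi(e^{-tA^*}\xi)\,|\xi|_t^{-2}\,\iota_{\xi^\sharp},
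\]
where the norm and the dual vector are taken with respect to $g_t$. These operators are the transports of $K_0$, so $\gamma(t)=K_tU(t)$ belongs to $\Reg_p$. As $d_N$ has symbol $i\xi\wedge$, we have $U-d_N\gamma=K_tc$, and this lies in $F^{>\tau}$ by \eqref{eq:contraction}. Admissibility of $\tau$ gives $P_{\ge\sigma}b\in F^{>\tau}$. Thus \eqref{eq:newb} lies in $F^{>\tau}$, and Lemma~\ref{lem:flow}(i) with exponent $q$ shows that $\omega\in B^k_{q,p}$.
\end{proof}

\section{Complex and quaternionic hyperbolic spaces}

This section proves Theorem~\ref{thm:symmetric}. By Lemma~\ref{lem:outside} we assume \eqref{eq:range}. Now $N$ is a complex or quaternionic Heisenberg group, and $A$ equals $1$ on the first layer $V$ and $2$ on the centre. All weights are integers.

\subsection{Rumin's projection}

Let $E_0=\ker d_0\cap\ker d_0^*\subset\Lambda$. This space is isomorphic to $H^*(\nn)$. The Hodge star preserves it and changes the weight $w$ to $Q-w$.

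\begin{lemma}[\cite{Rumin,PR}]\label{lem:rumin}
There is a left-invariant differential operator $h$ on $N$, commuting with the dilations $e^{tA}$, such that $\Pi=1-d_Nh-hd_N$ is a projection onto a subcomplex $E$ with the following properties.
\begin{enumerate}[(i)]
\item The nonzero component of lowest weight of a form in $E$ takes values in $E_0$.
\item If $u$ takes values in $E_0\cap\Lambda_w$, then $\Pi u-u\in F^{>w}$, and hence $d_N\Pi u\in F^{>w}$.
\end{enumerate}
\end{lemma}

The operator $h$ preserves $\Reg_p$, and a closed form $\omega=a+dt\wedge b$ satisfies
\begin{equation}\label{eq:normal}
 \omega-d(ha-dt\wedge hb)=\Pi a+dt\wedge\Pi b .
\end{equation}
So closed regular forms may be taken to have $a(t),b(t)\in E$.

Let $w_j^-$ and $w_j^+$ be the least and the greatest weight of $E_0^j$. Then $w^-_{n-1-j}=Q-w_j^+$. In the complex case, $E_0^j$ has the single weight $j$ for $j<m$, and $j+1$ for $j\ge m$. In the quaternionic case its weights are
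\begin{equation}\label{eq:kostant}
\begin{array}{llll}
 j &(0\le j\le 2m-2),\qquad & j+1 & (m\le j\le 2m-1),\\
 j+2 &(2m\le j\le 3m-1), & j+3 & (2m+1\le j\le 4m-1).
\end{array}
\end{equation}
This is Kostant's theorem \cite{Kostant} for $\mathfrak{sp}_{2m+2}(\CC)$ with grading element $(1,1,0,\dots,0)$. The components of $H^*(\nn)$ are indexed by the pairs $x>y$ in $\{\pm1,\dots,\pm(m+1)\}$ with $x+y\ne0$. The weight of such a component is $2m+1-x-y$, and it exceeds the degree by the number of negative terms among $x$, $x+y$, $y$.

\begin{lemma}\label{lem:general}
Let $1\le k\le n-1$. If $\sigma>w^+_{k-1}$, then $T^k_{p,p}=0$. If $\tau<w^-_{k-1}$ or $\sigma\ge w_k^+$, then $H^k_{q,p}=0$.
\end{lemma}

\begin{proof}
We have $E^{j-1}\subset F^{\ge w^-_{j-1}}$. By \eqref{eq:normal} and Lemma~\ref{lem:flow}, it follows for $1\le j\le n$ that $H^j_{r,r}=0$ if $Q/r<w^-_{j-1}$, and that $\Hbar^j_{r,r}=0$ if $Q/r\le w^-_{j-1}$. By Lemma~\ref{lem:duality}, $T^k_{p,p}=0$ if $\sigma>w^+_{k-1}$, and $\Hbar^k_{p,p}=0$ if $\sigma\ge w^+_k$. Since $w_k^+>w_{k-1}^+$, the last assertion follows from \eqref{eq:monotone}.
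\end{proof}

\subsection{The horizontal complex}

In this subsection $N$ is quaternionic and $\ell=m-1$. Thus $V$ has real dimension $4\ell$ and carries orthogonal complex structures $I_1$, $I_2$ and $I_3=I_1I_2$. The bracket is $[x,y]=\sum_i\kappa_i(x,y)Z_i$, where $\kappa_i(x,y)=\langle I_ix,y\rangle$. For $\mu\in\R^3$, put $\kappa_\mu=\sum_i\mu_i\kappa_i$. Let $X_a$ be an orthonormal basis of $V$, with dual basis $e_a$. Define
\[
 R=\Lambda V^*_\CC/(\kappa_1,\kappa_2,\kappa_3),\qquad d_H=\sum_ae_a\wedge X_a .
\]
We identify $R^j$ with the weight $j$ part of $E_0^j$. For a $j$-form $u$, let $[u]$ be the class in $R^j$ of its component of weight $j$. Then $[d_Nu]=d_H[u]$ and $d_H^2=0$. If $u\in E^j$ and $[u]=0$, then $u\in F^{\ge j+1}$.

The following algebraic fact is proved in Appendix~\ref{app:clifford}.

\begin{lemma}\label{lem:clifford}
There is an inner product on $R$, making the spaces $R^j$ orthogonal, for which $c(\xi)=\xi\wedge{}-(\xi\wedge)^*$ satisfies $c(\xi)^2=-|\xi|^2$ for all real $\xi\in V^*$. The Hermitian operator
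\[
 C(\mu)=i\sum_{a<b}\kappa_\mu(X_a,X_b)\,c(e_a)c(e_b)
\]
preserves each $R^j$. It has the eigenvalue $-2\ell|\mu|$ on $R^\ell$, and its norm on $R^j$ is at most $(2\ell-2)|\mu|$ if $j\ne\ell$.
\end{lemma}

With this inner product, $d_H+d_H^*=\sum_ac(e_a)X_a$ is a Dirac operator. Let $\Box=d_Hd_H^*+d_H^*d_H$ be its square. As with the Kohn Laplacian of Folland and Stein \cite{FS}, its behaviour depends on the degree.

\begin{lemma}\label{lem:heat}
For $j\ne\ell$, the operator $e^{-\Box}$ on $R^j$-valued functions is a convolution with a Schwartz kernel whose integral is the identity. There is a nonzero $R^\ell$-valued Schwartz function $u$ with $d_Hu=0$ and $d_H^*u=0$.
\end{lemma}

\begin{proof}
Take the Fourier transform in the central variable $z$, with dual variable $\mu$. Squaring the Dirac operator shows that $\Box$ becomes $L_\mu+C(\mu)$, where $L_\mu$ is the twisted Laplacian obtained from $-\sum_aX_a^2$. By Mehler's formula (see \cite{Gaveau}), the kernel of $e^{-\Box}$ has the partial Fourier transform
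\[
 \Big(\frac{|\mu|}{4\pi\sinh|\mu|}\Big)^{2\ell}\exp\Big(-\frac{|x|^2}{4}|\mu|\coth|\mu|\Big)\,e^{-C(\mu)} .
\]
On $R^j$ with $j\neq\ell$, the last factor and all its derivatives are $O(e^{(2\ell-2)|\mu|})$, by Lemma~\ref{lem:clifford} and Duhamel's formula. So the displayed function is a Schwartz function of $(x,\mu)$. Its integral over $x$ at $\mu=0$ is the identity.

Next, $L_\mu e^{-|\mu||x|^2/4}=2\ell|\mu|\,e^{-|\mu||x|^2/4}$. Choose $0\ne y\in C_c^\infty(\R^3\setminus\{0\};R^\ell)$ with $C(\mu)y(\mu)=-2\ell|\mu|\,y(\mu)$. Then
\[
 u(x,z)=\int e^{i\mu\cdot z}e^{-|\mu||x|^2/4}y(\mu)\,d\mu
\]
is a Schwartz function with $\Box u=0$. Integration by parts gives $d_Hu=0$ and $d_H^*u=0$.
\end{proof}

The Dirac operator is essentially self-adjoint because $N$ is complete. Hence $e^{-\Box}$ commutes with it. Since $e^{-\Box}$ preserves degrees, it also commutes with $d_H$.

\begin{proposition}\label{prop:horizontal}
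Let $m<k\le 2m-1$, $p\le q$, $\sigma>k-1$ and $\tau\le k$. Let $\omega=a+dt\wedge b$ be a closed $p$-regular $k$-form with $a(t),b(t)\in E$.
\begin{enumerate}[(i)]
\item The limit $[a](\infty)=\lim_{t\to\infty}[a(t)]$ exists in $\mathcal S'(N)$. It vanishes if $\sigma\ge k$ or $k=2m-1$.
\item If $[a](\infty)=0$, then $\omega\in\Bbar^k_{q,q}$. If in addition $\tau<k$, then $\omega\in B^k_{q,q}$.
\end{enumerate}
Moreover, $T^k_{r,r}=0$ whenever $k-1<Q/r<k$.
\end{proposition}

\begin{proof}
(i) We have $[a]'=d_H[b]$, and $\int_0^\infty\|[b(t)]\|_{L^p(N)}\,dt\lesssim\|\omega\|_p$ because $\sigma>k-1$. So the limit exists and depends continuously on $\omega$. If $\sigma\ge k$, then $\|[a(t)]\|_{L^p(N)}$ lies in $L^p(0,\infty)$, and the limit is zero. If $k=2m-1$, then $R^k=0$.

(ii) We apply Lemma~\ref{lem:calderon} with $W=R^{k-1}$, noting that $k-1>\ell$. Put
\[
 \Box_t=e^{-2t}\Box,\qquad T_t=\Box_te^{-\Box_t},\qquad\Phi_t=(1+\Box_t)e^{-\Box_t}.
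\]
By Lemma~\ref{lem:heat}, $(T_t)$ and $(\Phi_t)$ are Schwartz families. Also $\Psi_t=2\Box_tT_t$ and $1-\Phi_t=\int_t^\infty\Psi_{t'}\,dt'$. For $t'\ge t$, the operators $e^{-\Box_{t'}}$ and $T_{t'}$ are uniformly bounded on $W^{\nu,q}(N,g_t)$. For $t'\ge t\ge s$, \eqref{eq:growth} gives
\[
 \|\Box_{t'}u\|_{q,t,\nu}\lesssim e^{-2(t'-s)}e^{(\tau-k+1)(t-s)}\|u\|_{q,s,\nu+2}.
\]
Since $\tau\le k$, the families $T_t$, $\Psi_t$ and $1-\Phi_t$ have cancellation. Hence
\[
 [b]=\alpha'+2\Box_tU,\qquad U(t)=\int_\R T_t[b(s)]\,ds,\qquad \alpha,U\in\Reg_q .
\]
Now $d_HU(t)=\int T_t[a]'(s)\,ds=T_t[a](\infty)=0$. Therefore $2\Box_tU=d_H\gamma$ with $\gamma=2e^{-2t}d_H^*U$. The operator $e^{-2t}d_H^*$ is the transport of $d_H^*$ to $(N,g_t)$, so $\gamma\in\Reg_q$.

The form $\omega-d(\Pi\alpha-dt\wedge\Pi\gamma)$ is closed and $q$-regular. Its $dt$-component lies in $E^{k-1}$ and has class zero in $R^{k-1}$, so it lies in $F^{\ge k}$. Lemma~\ref{lem:flow} with exponent $q$ now gives (ii).

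For the last assertion, take $p=q=r$. Composing $S$, the normalization \eqref{eq:normal} and $\omega\mapsto[a](\infty)$ gives a continuous map on $Z^k_r$. By (ii), its kernel is contained in $B^k_{r,r}$. Conversely, for a form in $B^k_{r,r}$ we get $[a]=d_H[\Pi\alpha_1]$ with $\alpha_1\in\Reg_r$. Since $Q/r>k-1$, the function $[\Pi\alpha_1(t)]$ tends to zero in $L^r(N)$. So $B^k_{r,r}$ equals the kernel and is closed.
\end{proof}

\subsection{Nonvanishing}

We say that $[v,w)$ is \emph{realized in degree $k$} if there are Schwartz forms $\beta$ and $\varphi$ on $N$, of degrees $k-1$ and $n-k-1$, with
\[
 d_N\beta\in F^{\ge w},\qquad d_N\varphi\in F^{\ge Q-v},\qquad\int_Nd_N\beta\wedge\varphi\ne0 .
\]
Exchanging $\beta$ and $\varphi$ shows that $[Q-w,Q-v)$ is then realized in degree $n-k$.

\begin{proposition}\label{prop:nonvanishing}
In cases \emph{(ii)} and \emph{(iii)} of Theorem~\ref{thm:symmetric}, we have $H^k_{q,p}\ne0$.
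\end{proposition}

\begin{proof}
\textbf{Step 1.} Suppose that $[v,w)$ is realized and $v\le\tau\le\sigma<w$. Then $\omega_\beta\in Z^k_p$. If $\omega_\beta=d\alpha$ with $\alpha\in L^q$, then $d_N\alpha_1(t)=d_N\beta$ for almost all $t>1$. Hence
\[
 \Big|\int_Nd_N\beta\wedge\varphi\Big|\lesssim\|\alpha_1(t)\|_{q,t}\,\|d_N\varphi\|_{q',t}\lesssim\|\alpha_1(t)\|_{q,t}.
\]
This is impossible, because the right side lies in $L^q(1,\infty)$.

\medskip\noindent\textbf{Step 2.}
We show that every interval of $\II_k$ is realized. We may assume $k\le n/2$.

Let $\beta\in E^{k-1}$ be a Schwartz form with $d_N\beta\ne0$, and let $w'$ be the lowest weight occurring in $d_N\beta$. By Lemma~\ref{lem:rumin}(i), there is a test form $g$ with values in $E_0\cap\Lambda_{Q-w'}$ and $\int d_N\beta\wedge g\ne0$. Put $\varphi=\Pi g$. Products of total weight greater than $Q$ vanish, so $\int d_N\beta\wedge\varphi\neq0$. Also $d_N\varphi\in F^{\ge Q-w'+1}$ and $d_N\varphi\in E^{n-k}\subset F^{\ge Q-w^+_{k-1}}$. Consequently,
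\begin{equation}\label{eq:realized}
 [w'-1,w')\quad\text{and}\quad[w^+_{k-1},w),\ w\le w',\qquad\text{are realized in degree }k .
\end{equation}
We make three choices of $\beta$.

First let $\beta=\Pi(f\theta)$, where $0\neq\theta\in E_0^{k-1}$ has weight $w^+_{k-1}$ and $f$ is a test function with $\int f\ne0$. A closed Schwartz form of degree less than $\dim N$ has a Schwartz primitive. Since $\beta$ pairs nontrivially with the closed left-invariant form $*\bar\theta$, it follows that $d_N\beta\ne0$. Here $w'$ is a weight of $E_0^k$ greater than $w^+_{k-1}$. By \eqref{eq:realized}, this settles the complex case. In the quaternionic case it gives the intervals for $k<m$ and for $k=2m$, and the interval $[k,k+1)$ for $m<k\le2m-1$.

Next, for $m<k\le2m-2$ we have $R^k\ne0$, so $d_Hu\ne0$ for some $R^{k-1}$-valued test function $u$. Then $\beta=\Pi u$ has $w'=k$, and $[k-1,k)$ is realized.

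Finally, for $k=m$ let $\beta=\Pi u$, with $u$ as in Lemma~\ref{lem:heat}. Then $[d_N\beta]=0$, so $d_N\beta\in F^{\ge m+1}$. If $d_N\beta=0$, then $u=d_H[\gamma]$ for some Schwartz form $\gamma$, and $d_H^*u=0$ forces $u=0$. Hence $d_N\beta\ne0$, and $[m-1,m+1)$ is realized.

\medskip\noindent\textbf{Step 3.}
In case (iii), $\sigma$ is the weight of some $0\neq\theta\in E_0^{k-1}$. Let $\beta=\Pi(f\theta)$ and $\varphi=\Pi(f*\bar\theta)$ with a real test function $f\ne0$. For $t\ge0$,
\[
 \|\beta\|_{p,t}+\|\varphi\|_{p',t}\lesssim1,\qquad\|d_N\beta\|_{p,t}+\|d_N\varphi\|_{p',t}\lesssim e^{-t}.
\]
Choose $\rho_1,\rho_2\in C_c^\infty(1,2)$ with $\int\rho_1'\rho_2\ne0$, and insert $\eta=\rho_1(t/L)\beta$ and $\zeta=\rho_2(t/L)\varphi$ in \eqref{eq:bilinear}. The left side is a nonzero constant, and the right side is $O(1/L)$. So $T^k_{p,p}\ne0$.
\end{proof}

\subsection{Vanishing}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
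It remains to show that the cohomology vanishes when none of (i)--(iii) holds. By Lemma~\ref{lem:general}, only pairs $\tau,\sigma\in[w^-_{k-1},w^+_k)$ need to be considered. This interval belongs to $\II_k$, except in the quaternionic degrees $k$ and $n-k$ with $m<k\le2m-1$. Fix such a $k$.

\medskip\noindent\textbf{Step 1.}
In degree $k$ we have $k-1\le\tau\le\sigma<k+1$. If $k\le2m-2$, the remaining case is $\tau<k\le\sigma$. If $k=2m-1$, it is $\tau<k$ and $\sigma>k-1$. In both cases, parts (i) and (ii) of Proposition~\ref{prop:horizontal} give $H^k_{q,p}=0$.

\medskip\noindent\textbf{Step 2.}
In degree $n-k$ we have $Q-k-1\le\tau\le\sigma<Q-k+1$. Let first $k=2m-1$. The remaining case is $\sigma\ge Q-k$, that is, $k-1<Q/p'\le k$. Proposition~\ref{prop:horizontal} gives $\Hbar^k_{p',p'}=0$, and hence $\Hbar^{n-k}_{p,p}=0$. Also $\sigma>2m+2=w^+_{n-k-1}$, so $T^{n-k}_{p,p}=0$ by Lemma~\ref{lem:general}. Now apply \eqref{eq:monotone}.

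\medskip\noindent\textbf{Step 3.}
Let $k\le2m-2$. The remaining case in degree $n-k$ is $\tau<Q-k\le\sigma$. By \eqref{eq:monotone} we may assume that
\[
 Q/p'=k<Q/q'<k+1 .
\]
Let $\omega$ be a closed $p$-regular $(n-k)$-form, so that $\omega\in L^p\cap L^q$. Let $\psi\in Z^k_{q'}$. Proposition~\ref{prop:horizontal}, with $(q',p')$ in place of $(p,q)$, shows that $S\psi\in\Bbar^k_{p',p'}$. Moreover, $\psi-S\psi\in B^k_{q',q'}$. Lemma~\ref{lem:duality} gives $\int\omega\wedge\psi=0$, and hence $\omega\in\Bbar^{n-k}_{q,q}$.

Finally, the last assertion of Proposition~\ref{prop:horizontal}, in degree $k+1$, gives $T^{k+1}_{q',q'}=0$. By duality $T^{n-k}_{q,q}=0$. Thus $\omega$ has a primitive in $L^q$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:clifford}}\label{app:clifford}

Let $\Cl$ be the complex Clifford algebra of $V^*$, with $\xi^2=-|\xi|^2$. We identify it with $\Lambda V^*_\CC$ as a Hilbert space. The quotient
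\[
 \mathcal M=\Cl\Big/\sum_i\Cl\,\kappa_i
\]
is a left $\Cl$-module on which real vectors act skew-adjointly. Let $\mathcal M_j$ be the image of the elements of degree at most $j$. The associated graded module $\operatorname{gr}\mathcal M$ is a quotient of $R$.

\medskip\noindent\textbf{Step 1.}
We show that $\dim\mathcal M=\dim R$. By Verbitsky's theorem \cite{Verbitsky}, the operators $\kappa_i\wedge$ and their adjoints generate a Lie algebra $\mathfrak s\cong\mathfrak{so}_5(\CC)\cong\mathfrak{sp}_4(\CC)$. It is spanned by these six operators, the centred degree operator, and the derivations induced by $I_1,I_2,I_3$. In particular, the operators $\kappa_i\wedge$ span the abelian nilradical $\mathfrak u$ of the Siegel parabolic subalgebra, and $R$ is the space of $\mathfrak u$-coinvariants.

Left or right Clifford multiplication by $\kappa_i$ is a linear combination of $\kappa_i\wedge$, its adjoint, and the derivation induced by $I_i$. These multiplications therefore give two commuting copies of $\mathfrak{sl}_2$ in $\mathfrak s$. They form the standard subalgebra $\mathfrak{sp}_2\oplus\mathfrak{sp}_2$, because the only faithful symplectic four-dimensional representation of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ is the sum of the two standard ones. The module $\mathcal M$ is the space of coinvariants of the right copy.

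Consider an irreducible $\mathfrak{sp}_4$-module with highest weight $(x,y)$, where $x\ge y\ge0$. Its $\mathfrak u$-coinvariants form an irreducible $\mathfrak{gl}_2$-module of dimension $x-y+1$. By the symplectic branching rule \cite[Section~8.1]{GW}, the multiplicity of the trivial $\mathfrak{sp}_2$-module is the number of integers between $y$ and $x$, which is again $x-y+1$. Summing over the irreducible summands of $\Cl$ gives $\dim\mathcal M=\dim R$. Hence $\operatorname{gr}\mathcal M=R$.

\medskip\noindent\textbf{Step 2.}
Identify $R^j$ with the orthogonal complement of $\mathcal M_{j-1}$ in $\mathcal M_j$. This defines the inner product. Multiplication by a real vector $\xi$ is skew-adjoint, reverses parity, and maps $\mathcal M_j$ into $\mathcal M_{j+1}$. It therefore maps $R^j$ into $R^{j+1}\oplus R^{j-1}$, and its first component is $\xi\wedge$. So it equals $c(\xi)$, and $c(\xi)^2=-|\xi|^2$.

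\medskip\noindent\textbf{Step 3.}
After a rotation of $(I_1,I_2,I_3)$ and a scaling, we may take $\kappa_\mu=\kappa_1$. On $\mathcal M$, left multiplication by $\kappa_1$ agrees with the commutator action. It thus preserves the filtration and, being skew-adjoint, each $R^j$. The commutator action is $\pm2$ times the derivation induced by $I_1$. Hence $C(\mu)$ acts by $\pm2(r-s)$ on classes of type $(r,s)$ with respect to $I_1$.

One of $\kappa_2\pm i\kappa_3$ is a nondegenerate $(2,0)$-form in complex dimension $2\ell$, and the other is its conjugate. By the Lefschetz property, all forms of type $(r,s)$ with $r>\ell$ or $s>\ell$ vanish in $R$. So $|r-s|\le\ell$ on $R$, with equality only in degree $\ell$. This proves the norm bound.

Finally, $\kappa_1$ is a sum of $2\ell$ products of orthonormal vectors in mutually orthogonal planes. These products commute and have square $-1$. Every choice of their eigenvalues $\pm i$ occurs in each nonzero $\Cl$-module. Thus $C(\mu)$ has the eigenvalue $-2\ell$, necessarily on $R^\ell$. \qed

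\end{document}
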